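\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\shb}{\mathcal{B}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\shf}{\mathcal{F}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\Db}{\mathcal{D}b}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\rihom}{R\mathcal{I}hom}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\IRC}{\mathrm{I}\mathbb{R}\text{-}\mathrm{c}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hplus}{\mathbin{\widehat{+}}}
\newcommand{\inddlim}[1]{\mathop{\text{``}\varinjlim\text{''}}\limits_{#1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
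\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Micro-support of temperate solutions\\ without Levi conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an arbitrary linear system with polynomial coefficients on $\R^m$,
with characteristic variety of dimension $m+d$. We prove that its Cauchy problem
is well posed, for smooth functions and for distributions, in all codirections outside a
semialgebraic subset of $T^*\R^m$ of dimension at most $m+2d+1$.
No hypothesis is made on multiplicities or lower order terms.
A similar bound holds for temperate holomorphic solutions.
We also show that general ind-sheaves satisfy no bound of this type, which disproves
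the conjecture of Kashiwara and Schapira on weakly constructible ind-sheaves.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold, $\shm$ a coherent $\shd_X$-module and $G$ an
$\R$-constructible sheaf. The solutions of $\shm$ in the generalized functions
attached to $G$ obey the estimate \cite{KS90}
\begin{equation}\label{eq:classical}
SS\bigl(\rhom_{\shd_X}(\shm,\rhom(G,\sho_X))\bigr)\subset \car(\shm)\hplus SS(G)^a .
\end{equation}
For hyperfunctions, it says that the Cauchy problem is well posed in every
hyperbolic direction, whatever the lower order terms may be.

The estimate breaks down for smooth functions, for distributions and for temperate
holomorphic functions, as the heat equation already shows. For these spaces one imposes
Levi conditions on the lower order terms. Constant coefficients are treated by
Fourier analysis \cite{Ga,Na}. For non-holonomic $\shd$-modules with variable coefficients,
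the propagation theorems of \cite{DT,KMS1,Ma2,Sa} assume regular singularities along an
involutive manifold.

In order to deal with growth conditions geometrically, Kashiwara and Schapira \cite{KS03}
extended the micro-support to ind-sheaves, and showed that the ind-sheaf $Sol^t(\shm)$ of
temperate solutions has micro-support $\car(\shm)$. They observed that the usual estimates fail
for ind-sheaves, but conjectured that a small micro-support at least remains small: if $SS(F)$ is
isotropic, so are $SS(\rihom(G,F))$ and $SS(G\otimes F)$ \cite[Conj.~4.7]{KS03}.
Their two other conjectures concern holonomic modules and are now theorems. Constructibility was
proved by Morando \cite{Mo} and by D'Agnolo and Kashiwara \cite{DK}. The regularity criterion
was proved by Martins \cite{Ma1} on curves and by Ito and Sakamoto \cite{IS} in general.

In this paper we show that a principle of this kind holds for systems which are neither holonomic
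nor regular. The set of directions in which temperate solutions fail to propagate depends on the
lower order terms, but its dimension is bounded in terms of the characteristic variety alone.
Let $\shm$ be a system with polynomial coefficients in $m$ variables, with
$\dim\car(\shm)=m+d$. We prove the following.
\begin{enumerate}
\item[(i)] There is a closed conic semialgebraic set $\Sigma\subset T^*\R^m$ of dimension at most
$m+2d+1$ outside of which the Cauchy problem for $\shm$ is well posed, both for smooth functions and
for distributions (Theorem~\ref{th:real}). Thus, when $2d+1<m$, no Levi condition is needed in a
generic direction.
\item[(ii)] For every semialgebraically constructible sheaf $G$ on $\C^m$, the micro-support in degrees
$\le 1$ of $\rhom(G,Sol^t(\shm))$ lies in a semialgebraic set of real dimension at most
$2m+2d+1$ (Theorem~\ref{th:complex}).
\end{enumerate}
These bounds are not formal consequences of the equality $SS(Sol^t(\shm))=\car(\shm)$.
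Indeed we also prove:
\begin{enumerate}
\item[(iii)] Conjecture~4.7 of \cite{KS03} is false in every dimension $\ge2$, for both operations and even
for $\R$-constructible ind-sheaves (Theorem~\ref{th:counter}). Moreover, every ind-sheaf on a
hyperplane $i\colon Y\hookrightarrow X$ is of the form $i^!F$ with $SS(F)\subset T^*_YX$
(Theorem~\ref{th:universal}).
\end{enumerate}

The proofs of (i) and (ii) use no normal form and no pseudo-differential calculus. If $u$ is a solution,
then $|u|^2$ satisfies a system whose characteristic variety has dimension at most $m+2d$. For a
\emph{non-negative} function, any non-characteristic equation yields an energy inequality.
To apply this to a hyperfunction $u$, we regularize $u$ by the heat kernel and eliminate the time
variable, which costs one more dimension.
The dimension count is Bernstein's \cite{Be}. Pairing a module with its conjugate goes back to
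Kashiwara \cite{Ka} in the holonomic case. Testing a non-negative function against a high power of a
cut-off is a familiar device, see \cite{MP}. The constructions in (iii) elaborate on
\cite[Ex.~4.5]{KS03} and on the kernels of \cite{KSIW}.

Our results have three limitations. Statements (i) and (ii) concern degrees $0$ and $1$, that is,
uniqueness, existence and extension of solutions, and we prove nothing about higher degrees.
The coefficients are polynomial. Lastly, the example which ends the paper shows that the dimension
$m+2d$ is attained, and we do not know whether the extra unit can be removed.

\section{Notations and recollections}

Our notations are those of \cite{KS90,KS01}. Numbers in \cite{KS03} refer to its arXiv version.

\medskip\noindent
{\bf Geometry.}
Let $V,\Lambda\subset T^*X$ be closed and conic. In local coordinates, $V\hplus\Lambda$ is the set of limits of
sequences $(y;\xi+\eta)$ with
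\begin{equation}\label{eq:hplus}
(x;\xi)\in V,\quad (y;\eta)\in\Lambda,\quad |x-y|\to0,\quad |x-y|\,|\xi|\to0 .
\end{equation}
A conic set is called isotropic when it lies in a subanalytic isotropic one.

A \emph{test pair} $(x_0,\varphi)$ consists of a point and a real $C^1$-function defined near it, with
$\varphi(x_0)=0$. It \emph{avoids} a subset $Z$ of the real or complex cotangent bundle if
$(x_0;d\varphi(x_0))\notin Z$.

\medskip\noindent
{\bf Sheaves.}
Let $k$ be a field and $F\in D^b(k_X)$. Following \cite{KMS2}, the micro-support in degrees $\le1$,
denoted by $SS_1(F)$, is the closure of the set of points $(x_0;d\varphi(x_0))$, where $(x_0,\varphi)$ is a
test pair with $H^j_{\{\varphi\ge0\}}(F)_{x_0}\neq0$ for some $j\le1$.

\medskip\noindent
{\bf The Weyl algebra.}
We write $A_m$ for the ring of differential operators in $m$ variables with complex polynomial coefficients,
filtered by the total degree in $x$ and $\partial$. The Hilbert polynomial of a finitely generated module $\shn$ has degree
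$\dim\car(\shn)$ (see \cite{Bj}), and we call this number $\dim\shn$. For an arbitrary module,
$\dim\shn$ is the supremum over its finitely generated submodules. Thus $\dim\shn\le e$ as soon as
$\shn$ has an exhaustive compatible filtration with $\dim_\C\shn_l=O(l^e)$.

We denote by ${}^tP$ the transpose of $P\in A_m$, and by $\bar P$ the operator with conjugate coefficients.
A finitely generated $A_m$-module and the associated coherent $\shd_{\C^m}$-module get the same name.

\medskip\noindent
{\bf Ind-sheaves.}
Let $J$ be the functor of \cite[\S3]{KS03}. We say that a filtrant system $(F_j)$ of uniformly bounded
complexes of sheaves with compact supports \emph{approximates} $F\in D^b(\II(k_X))$ if
$J(F)\simeq\inddlim{j}J(F_j)$. Such systems always exist, with $\R$-constructible terms if
$F\in D^b_{\IRC}(\II(k_X))$. We use the following facts from \cite[\S3, Lem.~4.1]{KS03} and \cite{KSIW}.
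\begin{enumerate}
\item[(a)] One has $H^lF\simeq\inddlim{j}H^lF_j$, and $\Hom(G,F)\simeq\varinjlim_j\Hom(G,F_j)$ for
$G\in D^b(k_X)$ with compact support.
\item[(b)] The functors $\otimes$, $\rihom(G,\cdot)$ with $G\in D^b(k_X)$, $f^{-1}$, $f^!$ and $Rf_{!!}$
may be computed termwise on approximating systems.
\item[(c)] If an open conic set misses $SS(F_j)$ for a cofinal set of indices, then it misses $SS(F)$.
\item[(d)] If $p\notin SS(F)$, there is a neighborhood $U$ of $p$ such that, for each $j$, some transition
morphism $F_j\to F_{j'}$ vanishes in $D^b(k_X;U)$.
\end{enumerate}
The micro-support of a direct summand of $F$ is contained in $SS(F)$.
An object $F\in D^b_{\IRC}(\II(k_X))$ is \emph{weakly $\R$-constructible} if $SS(F)$ is isotropic. It is
\emph{$\R$-constructible} if moreover $\rhom(G,F)=\alpha_X\rihom(G,F)$ is $\R$-constructible for every
$\R$-constructible $G$.

On a complex manifold we set $Sol(\shm)=\rhom_{\shd_X}(\shm,\sho_X)$, and $Sol^t(\shm)$ is the analogous
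object for the ind-sheaf $\sho^t_X$. For $U$ open and subanalytic, let $\Gamma^t_U\Ci$ be the subsheaf of
$\Gamma_U\Ci$ of tempered functions: each derivative is locally bounded by a negative power of the distance to
$\partial U$. Then $\rhom(\C_U,\sho_X^t)$ is the Dolbeault complex of $\Gamma^t_U\Ci$ \cite[Ch.~7]{KS01}.

\medskip\noindent
{\bf Heat regularization.}
We denote by $\Ci\subset\Db\subset\shb$ the sheaves of smooth functions, distributions and hyperfunctions on $\R^m$.
For a hyperfunction $u$ with compact support and $\eps>0$, set
\[
u_\eps=u*(4\pi\eps)^{-m/2}e^{-|x|^2/4\eps}.
\]
Let $P\mapsto P_\eps$ be the $\C[\eps]$-linear automorphism of $A_m[\eps]$ which sends $x_i$ to
$x_i+2\eps\partial_i$ and fixes $\partial_i$. Then
\begin{equation}\label{eq:heat}
\partial_\eps u_\eps=\Delta u_\eps,\qquad (Pu)_\eps=P_\eps u_\eps\quad(P\in A_m).
\end{equation}
By a theorem of Matsuzawa \cite{Mat}, $u$ vanishes on an open set $\Omega$ if and only if $u_\eps\to0$ locally uniformly on
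$\Omega$ as $\eps\to0$. The convergence then holds in $\Ci(\Omega)$. We need the following consequence.

\begin{lemma}\label{le:heat}
Let $u$ be a hyperfunction with compact support, let $\Omega$ be open and let $\eps\to0$.
\begin{enumerate}
\item[\rm(i)] If $u$ is smooth (resp.\ a distribution) on $\Omega$, then on each compact subset of $\Omega$ each
derivative of $u_\eps$ is $O(1)$ (resp.\ $O(\eps^{-N})$ for some $N$).
\item[\rm(ii)] If $\|u_\eps\|_{L^2(\Omega)}=O(\eps^{-N})$, then $u$ is a distribution on $\Omega$. If every derivative of
$u_\eps$ is bounded in $L^2(\Omega)$, then $u$ is smooth on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $u$ as a smooth function (resp.\ a distribution) with compact support plus a hyperfunction which
vanishes near the compact set.

(ii) For a test function $\psi$ on $\Omega$, the $l$-th derivative of $\eps\mapsto\int u_\eps\psi$ is
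$\int u_\eps\Delta^l\psi=O(\eps^{-N})$. Integrating $N+1$ times, we find that $u_\eps$ has a limit $u'$ in
$\Db(\Omega)$. Under the second hypothesis $u'$ is smooth. To see that $u=u'$, subtract from $u$ a cut-off of $u'$ and
shrink $\Omega$, so that $u'=0$. Then $u_\eps$, extended by zero to $\eps\le0$, solves the heat equation on
$\Omega\times\R$ and is therefore smooth. Hence $u_\eps\to0$ locally uniformly, and $u=0$ on $\Omega$.
\end{proof}

\section{Complements on dimension}

The first lemma is Bernstein's argument \cite{Be}, which does not require holonomicity.

\begin{lemma}\label{le:dim}
Let $\shn$ be an $A_m$-module with $\dim\shn\le e$, and let $g\neq0$ be a polynomial.
\begin{enumerate}
\item[\rm(i)] The $A_m$-modules $\shn[g^{-1}]$ and $\shn[s,g^{-1}]g^s$ have dimension at most $e$ and $e+1$, respectively.
\item[\rm(ii)] The $A_{m-1}$-module $\shn/x_m\shn$ has dimension at most $e-1$.
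\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\shn$ has a good filtration $(\shn_l)$. Set $c=\deg g+1$. The spaces $g^{-l}\shn_{cl}$ and
$\sum_{i\le l}s^ig^{-l}\shn_{cl}\,g^s$ form exhaustive compatible filtrations, of growth $O(l^e)$ and $O(l^{e+1})$.

(ii) Set $t=x_m$. By Kashiwara's lemma, a module on which $t$ is locally nilpotent is isomorphic to
$\ker t\otimes\C[\partial_t]$. In particular $t$ is surjective on the $t$-torsion of $\shn$. Let $\shn'$ be the cokernel of
$\shn\to\shn[t^{-1}]$. It follows that $u\mapsto t^{-1}u$ embeds $\shn/t\shn$ in the kernel of $t$ on $\shn'$. Therefore
$(\shn/t\shn)\otimes\C[\partial_t]$ is a submodule of $\shn'$, and $\dim\shn'\le e$ by (i).
\end{proof}

The second lemma bounds the right-hand side of \eqref{eq:classical}.

\begin{lemma}\label{le:hplus}
Let $V\subset T^*\C^n$ be a conic involutive algebraic set of complex dimension at most $n+d$, and let $\Lambda$ be a closed conic
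semialgebraic set, isotropic for the real symplectic form $\omega$. Then $V\hplus\Lambda$ is semialgebraic, of real dimension at most $2n+2d$.
\end{lemma}

\begin{proof}
Semialgebraicity follows from \eqref{eq:hplus}. Since $V$ is involutive, $\omega$ has rank at most $4d$ on its regular part.
By Whitney's condition (a), the inverse image of $\omega^{2d+1}$ by any smooth semialgebraic map with values in $V$ is zero.
The same holds for $\omega$ and $\Lambda$.

Let $S$ be a stratum of $V\hplus\Lambda$. For $p\in S$ and $0<t<1$, choose semialgebraically $(x;\xi)\in V$ and $(y;\eta)\in\Lambda$ such that
\[
|(y;\xi+\eta)-p|+|x-y|\,|\xi|<t .
\]
By Puiseux's theorem with parameters \cite{Pa}, after replacing $S$ with a non-empty open subset, all these functions are,
for small $t$, of the form $t^{-N}h(p,t^{1/e})$ with $h$ analytic. Hence $(y;\xi+\eta)\to p$ as $t\to0$, together with the derivatives in $p$.
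The lowest exponents of $t$ in $\xi$ and in $x-y$ have a positive sum (or one of the two vanishes identically), and differentiation in $p$ does not lower them.
Therefore the $2$-forms on $S$
\[
\omega_t=d\xi\wedge dx+d\eta\wedge dy=d(\xi+\eta)\wedge dy+d\xi\wedge d(x-y)
\]
converge to $\omega|_S$. As $\omega_t^{2d+1}=0$, the rank of $\omega|_S$ is at most $4d$. Its kernel has dimension at most $4n-\dim S$,
whence $\dim S\le 2n+2d$.
\end{proof}

\section{Micro-support and constructibility}

In this section $Y=\R^m$ and $X=Y\times\R$, with coordinates $(x,y;\xi,\eta)$ on $T^*X$, and $i\colon Y\to X$ is the embedding
of $\{y=0\}$. We consider the ind-sheaf on $\R$
\[
K=\inddlim{\delta\to0}k_{]0,\delta]} .
\]
If $F$ is a sheaf with $SS(F)\subset T^*_YX$, then $i^!F$ is locally constant. For an ind-sheaf it may be anything.

\begin{theorem}\label{th:universal}
There is a triangulated functor $\Psi\colon D^b(\II(k_Y))\to D^b(\II(k_X))$, preserving the subcategories $D^b_{\IRC}$, such that for all $H$
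\[
SS(\Psi(H))\subset T^*_YX,\qquad i^!\Psi(H)\simeq H .
\]
\end{theorem}

\begin{proof}
Define $b\colon\R^m\times Y\times\R\to X$ by $b(v,x,y)=(x+yv,y)$, and set
\[
\Psi(H)=Rb_{!!}(k_{\R^m}\boxtimes H\boxtimes K)[m+1].
\]
This is a convolution with a kernel of the type studied in \cite[\S1.2]{KSIW}.

\smallskip\noindent
(i) Let $(H_j)$ approximate $H$. The map $(v,y)\mapsto(yv,y)$ sends $\{|v|<\nu\}\times{]0,\nu^{-2}]}$ homeomorphically onto
\[
C_\nu=\{(x,y);\ |x|<\nu y,\ y\le\nu^{-2}\}.
\]
Hence $\Psi(H)$ is approximated by the convolutions $k_{C_\nu}*i_*H_j[m+1]$, with $\nu\to\infty$. They are
$\R$-constructible if the $H_j$ are. The sheaf $k_{C_\nu}$ is the tensor product of $k_{\{|x|<\nu y\}}$ and $k_{\{y\le\nu^{-2}\}}$,
whose micro-supports lie in the proper convex cone $\{\nu|\xi|\le-\eta\}$. By \cite[\S5.4]{KS90},
\[
SS(k_{C_\nu}*i_*H_j)\subset\{0\le y\le\nu^{-2},\ \nu|\xi|\le-\eta\}.
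\]
Now (c) gives $SS(\Psi(H))\subset\{y=0,\ \xi=0\}$.

\smallskip\noindent
(ii) Let $\tilde\imath$ be the embedding of $b^{-1}(Y)=\R^m\times Y\times\{0\}$ and set $L=k_{\R^m}\boxtimes H$.
For a complex of sheaves $L'$ one has $\tilde\imath^{\,!}(L'\boxtimes k_{[0,\delta]})\simeq0$. By (b) and the exact sequence
\[
0\to K\to\inddlim{\delta\to0}k_{[0,\delta]}\to k_{\{0\}}\to0,
\]
we get $\tilde\imath^{\,!}(L\boxtimes K)\simeq L[-1]$. On $b^{-1}(Y)$ the map $b$ is the projection $q$ to $Y$. For ind-sheaves one has the base change formula
$i^!Rb_{!!}\simeq Rq_{!!}\tilde\imath^{\,!}$ \cite[\S1.1]{KSIW}. Hence $i^!\Psi(H)\simeq Rq_{!!}L\,[m]\simeq H$.
\end{proof}

Since $\rihom(k_Y,\Psi(H))\simeq i_*H$, this already refutes \cite[Conj.~4.7]{KS03}.
Adding the finiteness condition does not save the conjecture.

\begin{theorem}\label{th:counter}
On every real analytic manifold of dimension $\ge2$ there exist an $\R$-constructible ind-sheaf $F$ and an $\R$-constructible sheaf $G$
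such that neither $SS(G\otimes F)$ nor $SS(\rihom(G,F))$ is isotropic.
\end{theorem}

\begin{proof}
We first take $X=\R^2$ and $G=k_Y$.

\smallskip\noindent
(i) For $0<t\le1$ set
\begin{align*}
S_t&=\{x>0,\ -x^2<y\le\min(0,t^2-2x^2)\},\\
T_t&=\{0<y\le t^2,\ 0<x+y/t\le t\}.
\end{align*}
As $t\to0$, each of these sets shrinks to the origin, and is the intersection of an increasing open set with a decreasing closed set.
We thus get ind-sheaves
\[
E'=\inddlim{t\to0}k_{S_t},\qquad E''=\inddlim{t\to0}k_{T_t},\qquad E=E'\oplus E'',
\]
supported at the origin. The sheaf $k_{T_t}$ is a tensor product of four constant sheaves on half-planes, and $k_{S_t}$ is a direct summand of
$k_{\{y>-x^2\}}\otimes k_{\{y\le0\}}\otimes k_{\{y\le t^2-2x^2\}}$. It follows that both have micro-support in
\begin{equation}\label{eq:thin}
\{|y|\le t^2,\ |\xi|\le-4t\eta\}.
\end{equation}
We have
\begin{equation}\label{eq:restr}
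i^{-1}E'\simeq K,\qquad i^!E'\simeq0,\qquad i^!E''\simeq K[-1].
\end{equation}
The first formula holds because $S_t\cap Y={]0,t/\sqrt2]}$. For the second, $k_{S_t}$ is supported in $\{y\le0\}$, so that
$R\Gamma_Yk_{S_t}\simeq R\Gamma_{\{y\ge0\}}k_{S_t}$, and this vanishes because $dy$ is not in \eqref{eq:thin}. For the third, in the coordinates
$(x+y/t,y)$ the sheaf $k_{T_t}$ is $k_{]0,t]}\boxtimes k_{\{y>0\}}$ near $Y$.

Let $E_a$ be the translate of $E$ by $(a,0)$. We define $F$ as the direct sum, in ind-sheaves, of the $E_a$ for $a\in[0,1]$.
It is approximated by the finite sums of translates of $k_{S_t}\oplus k_{T_t}$. Hence it belongs to $D^b_{\IRC}(\II(k_X))$, and
$SS(F)\subset T^*_YX$ by \eqref{eq:thin}.

\smallskip\noindent
(ii) Let us check that $F$ is $\R$-constructible. Let $G'$ be an $\R$-constructible complex, which we may take with compact support. By (a) and (b),
\[
H^l\rhom(G',F)\simeq\bigoplus_aH^l\rhom(G',E_a),
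\]
and the summand of index $a$ is supported at $(a,0)$.

Each summand is finite dimensional. To see this, take $a=0$. The sheaves $L_t=k_{S_t}\oplus k_{T_t}$ are the slices of an $\R$-constructible sheaf $L$
with compact support on $X\times\R$. All but finitely many slices are non-characteristic \cite[Prop.~8.3.12]{KS90}. For those,
$\mathrm{RHom}(G',L_t)[-1]$ is the costalk at $t$ of the constructible complex $Rq_{2*}\rhom(q_1^{-1}G',L)$, where $q_1,q_2$ are the projections.
So $\dim\Hom(G',L_t[l])$ is bounded in $t$, and the inductive limit is finite dimensional.

Almost all summands vanish. Indeed $\alpha_XE'=\alpha_XE''=0$ and $\alpha_\R K=0$. With \eqref{eq:restr}, this shows that
$\rhom(\cdot,E')$ and $\rhom(\cdot,E'')$ vanish on $k_X$ and on $k_Y$. The first also vanishes on $k_{\{y>0\}}$ and the second on $k_{\{y<0\}}$,
since these half-planes do not meet $S_t$ and $T_t$, respectively. Hence $\rhom(\cdot,E)$ vanishes on $k_{\{y>0\}}$, $k_Y$ and $k_{\{y<0\}}$.
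For all but finitely many $a\in[0,1]$, the complex $G'$ is an iterated extension of shifts of these three sheaves near $(a,0)$.

\smallskip\noindent
(iii) The transition morphisms of the system $i_*k_{]0,\delta]}$ are isomorphisms near the origin. By (d), $SS(i_*K)$ contains every covector at
the origin with $\xi<0$. By \eqref{eq:restr}, each translate of $i_*K$ by $a\in[0,1]$ is a direct summand of $k_Y\otimes F$ and of $\rihom(k_Y,F)[1]$.
Both micro-supports therefore contain
\[
\{0\le x\le1,\ y=0,\ \xi<0\},
\]
which has dimension $\dim X+1$.

\smallskip\noindent
(iv) In dimension $n>2$, take the direct images of $F$ and $k_Y$ by $\R^2\subset\R^n$. Constructibility is preserved, by adjunction, and step (iii) is unchanged.
Since $F$ has compact support, the example can be placed in a chart of any manifold, with $Y$ replaced by a closed segment.
\end{proof}

\section{Energy inequalities}

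In this section we work on $\R^m$. We write $A=A_m$ and $\rho_+=\max(\rho,0)$, and $k$ now denotes an integer.

\begin{lemma}\label{le:test}
Let $Z\subset T^*\C^m$ be a conic algebraic set and let $(x_0,\varphi)$ be a test pair avoiding $Z$. There exist an arbitrarily small open ball
$B$ centered at $x_0$, a real polynomial $\rho$ and a function $\chi\in\Ci_c(B)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] One has $\rho(x_0)>0$, $\chi=1$ near $x_0$, and $\varphi<0$ on $\supp(d\chi)\cap\{\rho\ge0\}$.
\item[\rm(ii)] Let $w$ be an element of an $A$-module with $\car(Aw)\subset Z$. Then there exist $r\in A$ and $c>0$ such that $rw=0$ and, for all large $k$,
\[
\operatorname{Re}\,{}^tr(\rho_+^k)\ge c\,\rho_+^k\quad\text{on }B.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $x_0=0$ and set $\theta=d\varphi(0)$. Choose a polynomial, homogeneous in $\xi$, which vanishes on $Z$ but not at $(0;\theta)$, and let $\sigma$ be its
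product with its conjugate. Then $\sigma$ is real and of even degree in $\xi$. Choose $\eta>0$, and then $R>0$ as small as we wish, such that for $|x|\le R$
\[
\sigma(x,\xi)>0\ \text{ if }|\xi-\theta|\le24\eta,\qquad |\varphi(x)-\langle\theta,x\rangle|\le\eta R .
\]
Set $B=\{|x|<R\}$ and
\[
\rho=\eta R-\langle\theta,x\rangle-12\eta|x|^2/R,
\]
and take $\chi=1$ on $\{|x|\le R/2\}$. For $R/2\le|x|\le R$ one has $\varphi\le-\rho-\eta R$. This gives (i).

Since $|d\rho+\theta|\le24\eta$, the function $\sigma(x,d\rho)$ is positive on $\bar B$. By the Nullstellensatz, some power $\sigma^N$ is the principal symbol of an
operator $r$ annihilating $w$. If $\mu$ is its order, then for $k>\mu$
\[
{}^tr(\rho_+^k)=\sum_{i=0}^{\mu}k(k-1)\cdots(k-i+1)\,a_i\,\rho_+^{k-i},
\]
where the polynomials $a_i$ do not depend on $k$ and $a_\mu=\sigma(x,d\rho)^N$. As $\rho$ is bounded on $B$, the last term dominates the others for large $k$. This gives (ii).
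\end{proof}

\begin{proposition}\label{pr:hyper}
Let $I$ be a left ideal of $A$ with $\dim A/I\le m+d$. There is a conic algebraic set $Z\subset T^*\C^m$ of dimension at most $m+2d+1$ with the following property.

Let $\shf$ be $\Ci$ or $\Db$, let $(x_0,\varphi)$ be a test pair avoiding $Z$, and let $u$ be a hyperfunction near $x_0$. Assume that $Pu$ is a section of $\shf$ for all $P\in I$,
and that $u$ is a section of $\shf$ on $\{\varphi<0\}$. Then $u$ is a section of $\shf$ in a neighborhood of $x_0$.
\end{proposition}

\begin{proof}
(i) Let us define $Z$. Let $I_\eps$ be the image of $I[\eps]$ by the automorphism $P\mapsto P_\eps$. It is a left ideal of $A[\eps]$. Set
\[
\shm_\eps=A[\eps]/I_\eps,\qquad\bar\shm_\eps=A[\eps]/\bar I_\eps,\qquad\shn=\shm_\eps\otimes_{\C[x,\eps]}\bar\shm_\eps,
\]
where $A$ acts on $\shn$ by the Leibniz rule. Denote by $e$ and $\bar e$ the classes of $1$, and set
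\[
w=e\otimes\bar e,\qquad Z=\car(Aw).
\]
Note that we take the submodule generated over $A$, not over $A[\eps]$.

The module $\shm_\eps$ is isomorphic to $(A/I)[\eps]$, with $x_i$ acting by $x_i-2\eps\partial_i$. Hence the $A_{2m}$-module
$\shm_\eps\otimes_{\C[\eps]}\bar\shm_\eps$ has the compatible filtration
\[
\sum_{i\le l}\eps^i\,(A/I)_l\otimes(A/\bar I)_l,
\]
of growth $O(l^{2m+2d+1})$. The module $\shn$ is its restriction to the diagonal. Applying Lemma~\ref{le:dim}~(ii) $m$ times, we get $\dim Z\le m+2d+1$.

\smallskip\noindent
(ii) The same set $Z$ serves for all derivatives. Let $\partial_\eps$ act on $A[\eps]$ by $Q\mapsto dQ/d\eps+Q\Delta$. This action commutes with left multiplication by $A$.
It sends $P_\eps$ to $\Delta P_\eps$ for $P\in A$, and therefore preserves $I_\eps$ and $\bar I_\eps$. By the Leibniz rule we get an $A$-linear endomorphism $\partial_\eps$ of $\shn$.
Since $\partial_\eps e=\Delta e$ and $\partial_\eps\bar e=\Delta\bar e$, induction on $j$ gives
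\[
w_j:=\sum_{i_1,\dots,i_j}\partial_{i_1}\cdots\partial_{i_j}e\otimes\partial_{i_1}\cdots\partial_{i_j}\bar e=2^{-j}(\Delta-\partial_\eps)^jw .
\]
Each $A\partial_\eps^iw$ is a quotient of $Aw$. Hence $\car(Aw_j)\subset Z$ for all $j$.

\smallskip\noindent
(iii) Take $B$, $\rho$, $\chi$ as in Lemma~\ref{le:test}, with the hypotheses on $u$ holding near $\bar B$. Set $L=\bar B\cap\{\rho\ge0\}$.
For a finite subset $\mathcal Q$ of $I_\eps$ and a value of $\eps$, write $\|v\|_{\mathcal Q}=\max_{Q\in\mathcal Q}\sup_L|Qv|$.
We claim that for each $j$ and all large $k$, there exist $\mathcal Q$ and $C$ such that
\begin{equation}\label{eq:energy}
\int\rho_+^k\,|\nabla^jv|^2\le C\,\|v\|_{\mathcal Q}^2\qquad\text{for all }v\in\Ci_c(B),\ 0\le\eps\le1 .
\end{equation}

Let $r\in A$ be the operator given by Lemma~\ref{le:test} for $w_j$. The map $P\otimes Q\mapsto(Pv)(Q\bar v)$ on $A[\eps]\otimes_{\C[x,\eps]}A[\eps]$ is $A$-linear.
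Hence the relation $rw_j=0$ gives an identity, valid for all smooth $v$,
\begin{equation}\label{eq:identity}
r\bigl(|\nabla^jv|^2\bigr)=\sum_l(Q_lv)\,(R_l\bar v)+\sum_l(R'_lv)\,\overline{(Q'_lv)},
\end{equation}
with finitely many $Q_l,Q'_l\in I_\eps$ and $R_l,R'_l\in A[\eps]$.

Multiply \eqref{eq:identity} by $\rho_+^k$ and integrate. On the left, transpose $r$ and take the real part. On the right, transpose $R_l$ and $R'_l$.
Since $I_\eps$ is a left ideal, the derivatives of $Q_lv$ and $Q'_lv$ are again of the form $Qv$ with $Q\in I_\eps$.
Let $\ell$ bound the orders of the $R_l$ and $R'_l$. For large $k\ge2\ell$ we obtain
\[
c\int\rho_+^k|\nabla^jv|^2\le C\|v\|_{\mathcal Q}\int\rho_+^{k-\ell}|v|\le C'\|v\|_{\mathcal Q}\Bigl(\int\rho_+^k|v|^2\Bigr)^{1/2}.
\]
The constants are uniform in $\eps$, because $r$ does not depend on $\eps$ and the other operators are polynomial in $\eps$.
This proves \eqref{eq:energy} for $j=0$, and then for every $j$.

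\smallskip\noindent
(iv) Since $\shb$ is flabby, we may assume that $u$ has compact support, without changing it near $\bar B$. We apply \eqref{eq:energy} to $v=\chi u_\eps$.
An element $Q\in I_\eps$ is a finite sum $\sum_i\eps^i(P_i)_\eps$ with $P_i\in I$. By \eqref{eq:heat},
\[
Qv=\chi\sum_i\eps^i(P_iu)_\eps+[Q,\chi]u_\eps .
\]
Each $P_iu$ is a section of $\shf$ near $\bar B$, and $u$ is a section of $\shf$ near $L\cap\supp(d\chi)$. By Lemma~\ref{le:heat}~(i), $\sup_L|Qv|$ is $O(1)$ if $\shf=\Ci$,
and $O(\eps^{-N})$ for some $N$ if $\shf=\Db$.

Let $\Omega$ be a neighborhood of $x_0$ on which $\chi=1$ and $\rho\ge\rho(x_0)/2$. It does not depend on $j$. By \eqref{eq:energy}, every derivative of $u_\eps$ satisfies a bound
of the same type in $L^2(\Omega)$. We conclude by Lemma~\ref{le:heat}~(ii).
\end{proof}

For growth at a boundary, the role of the heat kernel is played by the powers of a defining function. Let $g\ge0$ be a non-zero real polynomial.
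By {\L}ojasiewicz's inequality, a smooth function on $\{g>0\}$ is tempered exactly when each of its derivatives is bounded, locally on $\R^m$, by a power of $1/g$.

\begin{proposition}\label{pr:growth}
Let $I$ be as in Proposition~\ref{pr:hyper} and let $g$ be as above. There is a conic algebraic set $Z\subset T^*\C^m$ of dimension at most $m+2d+1$ with the following property.

Let $(x_0,\varphi)$ be a test pair avoiding $Z$, and let $u$ be smooth on $\{g>0\}$ near $x_0$. Assume that $Pu$ is tempered for all $P\in I$, and that $u$ is tempered at each point
of $\{\varphi<0\}$. Then for some neighborhood $\Omega$ of $x_0$ and some $N$,
\[
\int_{\Omega\cap\{g\ge\delta\}}|u|^2=O(\delta^{-N})\qquad(\delta\to0).
\]
\end{proposition}

\begin{proof}
Set $\shn=(A/I)\otimes_{\C[x]}(A/\bar I)$ and $w=1\otimes1$. Let $Z$ be the characteristic variety of the $A$-submodule of $\shn[s,g^{-1}]g^s$ generated by $wg^s$.
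By Lemma~\ref{le:dim}, $\dim\shn\le m+2d$ and $\dim Z\le m+2d+1$.

Take $B$, $\rho$, $\chi$ and an operator $r$ annihilating $wg^s$ as in Lemma~\ref{le:test}, and define $L$ and $\Omega$ as before.
By the chain rule there are $r_i\in A$, independent of the functions $h$ and $f$, such that
\[
r\bigl(h(g)f\bigr)=\sum_ih^{(i)}(g)\,r_if .
\]
In particular $\sum_is(s-1)\cdots(s-i+1)g^{-i}r_iw=0$ in $\shn[s,g^{-1}]$. The polynomials in $s$ are linearly independent, so each $r_iw$ is annihilated by a power of $g$.
Consequently, on $\{g>0\}$, each $r_i(|v|^2)$ is a power of $1/g$ times an expression like the right-hand side of \eqref{eq:identity}, now with $Q_l,Q'_l\in I$ and $R_l,R'_l\in A$.

Take $v=\chi u$ and $h(g)=(g-\delta)_+^k$, with $0<\delta<1$ and $k$ large. The function $h(g)|v|^2$ is of class $C^{k-1}$, with compact support in $B\cap\{g>0\}$.
Multiply $r(h(g)|v|^2)$ by $\rho_+^k$ and integrate by parts as in step (iii) above. With $\psi=\rho_+\cdot(g-\delta)_+$, we get
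\[
c\int\psi^k|v|^2\le C\delta^{-N}\max_{Q\in\mathcal Q}\ \sup_{L\cap\{g\ge\delta\}}|Qv|\ \int\psi^{k-\ell}|v| .
\]
Here $\mathcal Q\subset I$ is finite, $\ell$ does not depend on $k$, and no constant depends on $\delta$. Since $Qv=\chi Qu+[Q,\chi]u$, the hypotheses bound the supremum by a power of $1/\delta$.
For $k\ge2\ell$, the Cauchy--Schwarz inequality then bounds $\int\psi^k|v|^2$ by a power of $1/\delta$.
On $\Omega\cap\{g\ge2\delta\}$ we have $v=u$ and $\psi\ge\rho(x_0)\delta/2$, and the result follows.
\end{proof}

\section{Temperate solutions of $\shd$-modules}

\begin{theorem}\label{th:real}
Let $\shm$ be a finitely generated $A_m$-module with $\dim\shm\le m+d$. There is a closed conic semialgebraic set $\Sigma\subset T^*\R^m$ of dimension at most $m+2d+1$ such that,
for $\shf=\Ci$ and for $\shf=\Db$:
\begin{enumerate}
\item[\rm(i)] $SS_1(\rhom_{A_m}(\shm,\shf))\subset\Sigma$,
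\item[\rm(ii)] for every test pair $(x_0,\varphi)$ avoiding $\Sigma$,
\[
\mathrm{Ext}^j_{A_m}\bigl(\shm,(\Gamma_{\{\varphi\ge0\}}\shf)_{x_0}\bigr)=0\qquad\text{for }j=0,1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\car(\shm)\hplus T^*_{\R^m}\C^m$ lies over $\R^m$ and is invariant under addition of conormal vectors. It is therefore the inverse image of a closed conic semialgebraic set
$\Sigma_0\subset T^*\R^m$, and $\dim\Sigma_0\le m+2d$ by Lemma~\ref{le:hplus}. By \eqref{eq:classical},
\begin{equation}\label{eq:hyperb}
SS(\rhom_{A_m}(\shm,\shb))\subset\Sigma_0 .
\end{equation}
Choose generators $e_1,\dots,e_p$ of $\shm$. Let $Z_a$ be the set attached by Proposition~\ref{pr:hyper} to the annihilator of $e_a$.
We define $\Sigma$ as the union of $\Sigma_0$ and of the real points of the $Z_a$.

Let $(x_0,\varphi)$ avoid $\Sigma$, and write $H=\{\varphi\ge0\}$. Applying Proposition~\ref{pr:hyper} to lifts of the images of the generators, we get
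\begin{equation}\label{eq:quot}
\bigl(\Gamma_H\shom_{A_m}(\shm,\shb/\shf)\bigr)_{x_0}=0 .
\end{equation}

\noindent
(i) By \eqref{eq:hyperb},
\[
H^j_H\bigl(\rhom_{A_m}(\shm,\shf)\bigr)_{x_0}\simeq H^{j-1}_H\bigl(\rhom_{A_m}(\shm,\shb/\shf)\bigr)_{x_0}.
\]
The right-hand side vanishes for $j\le0$ for degree reasons, and for $j=1$ by \eqref{eq:quot}.

\smallskip\noindent
(ii) Since $\shb$ is flabby, \eqref{eq:hyperb} shows that $\mathrm{Ext}^j_{A_m}(\shm,(\Gamma_H\shb)_{x_0})=0$ for all $j$.
The quotient $\Gamma_H\shb/\Gamma_H\shf$ is a subsheaf of $\Gamma_H(\shb/\shf)$. By \eqref{eq:quot}, there is no non-zero morphism from $\shm$ to its stalk at $x_0$.
The long exact sequence gives the result.
\end{proof}

Let us restate (ii) in classical terms. Let $P$ be a matrix of differential operators with polynomial coefficients, and let $\shm$ be the module which it presents.
A right-hand side $f$ is \emph{compatible} if $Qf=0$ for every row $Q$ of operators with $QP=0$.

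\begin{corollary}
Assume that $\dim\car(\shm)=m+d$ with $2d+1<m$. There is a dense open conic semialgebraic set $W\subset T^*\R^m$ with the following property.
Let $(x_0,\varphi)$ be a test pair with $(x_0;d\varphi(x_0))\in W$, and let $f$ be a compatible germ of smooth function (resp.\ of distribution) at $x_0$, supported in $\{\varphi\ge0\}$.
Then the equation
\[
Pu=f
\]
has a unique germ of smooth (resp.\ distribution) solution supported in $\{\varphi\ge0\}$.

Moreover $W\cap T^*_x\R^m$ is dense in $T^*_x\R^m$ for all $x$ outside a semialgebraic set of dimension at most $2d+1$.
\end{corollary}

\begin{proof}
Take for $W$ the complement of $\Sigma$. The points over which $\Sigma$ has a fiber of dimension $m$ form a semialgebraic set of dimension at most $2d+1$.
\end{proof}

In the smooth case, \eqref{eq:energy} with $\eps=0$ bounds each Sobolev norm of $u$ near $x_0$ by finitely many derivatives of $f$.

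We now turn to the ind-sheaf $Sol^t(\shm)$ on $X=\C^n$.

\begin{theorem}\label{th:complex}
Let $\shm$ be a finitely generated $A_n$-module with $\dim\shm\le n+d$. Let $G$ be a sheaf on $X$, constructible with respect to a finite semialgebraic stratification. Then
\[
SS_1\bigl(\rhom(G,Sol^t(\shm))\bigr)
\]
is contained in a closed conic semialgebraic subset of $T^*X$ of real dimension at most $2n+2d+1$.
\end{theorem}

\begin{proof}
Let $E$ be a cone of $Sol^t(\shm)\to Sol(\shm)$, and set $E(G)=\rhom(G,E)$. By \eqref{eq:classical} and Lemma~\ref{le:hplus}, the micro-support of $\rhom(G,Sol(\shm))$
lies in a closed semialgebraic set of dimension at most $2n+2d$. As in the proof of Theorem~\ref{th:real}~(i), it remains to check two points:
\begin{enumerate}
\item[(1)] $E(G)$ is concentrated in degrees $\ge0$,
\item[(2)] $(\Gamma_{\{\varphi\ge0\}}H^0E(G))_{x_0}=0$ for all test pairs avoiding some conic real algebraic set of dimension at most $2n+2d+1$.
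\end{enumerate}

\noindent
(i) Assume that $G=\C_U$, where $U=\{g_1>0,\dots,g_l>0\}$ for non-zero real polynomials $g_i$. Then $U$ is a union of components of $\{g>0\}$, with $g=(g_1\cdots g_l)^2$.
Let $\shm'=\shm\otimes_\C\C[\bar z]$ be the $A_{2n}$-module obtained by adding the Cauchy--Riemann equations. It has dimension at most $2n+d$, and the Dolbeault resolutions give
\[
E(\C_U)\simeq\rhom_{A_{2n}}\bigl(\shm',\Gamma_U\Ci/\Gamma^t_U\Ci\bigr).
\]
This proves (1).

Apply Proposition~\ref{pr:growth}, with $m=2n$, to the annihilators of finitely many generators $e_a\otimes1$ of $\shm'$. Let $(x_0,\varphi)$ avoid the resulting sets.
Consider a germ of $H^0E(\C_U)$ supported in $\{\varphi\ge0\}$. Let $u$ be a smooth function on $U$ which represents the image of a generator, extended by zero to the other components of $\{g>0\}$.
Then $\bar\partial u$ is tempered, and the $L^2$-norm of $u$ on $\Omega\cap\{g\ge\delta\}$ is $O(\delta^{-N})$.
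For $c>0$ small and $z\in U$ near $x_0$, the ball of center $z$ and radius $c\,g(z)$ lies in $\Omega\cap\{g\ge g(z)/2\}$.
Interior estimates for the Laplacian on this ball bound each derivative of $u$ at $z$ by a power of $1/g(z)$. Hence $u$ is tempered near $x_0$, which proves (2).

\smallskip\noindent
(ii) In general, a semialgebraic triangulation shows that $G$ is a quotient of a finite sum of sheaves $\C_U$, with $U$ open and semialgebraic.
Each such $U$ is a finite union of sets as in (i) \cite[Th.~2.7.2]{BCR}. We get an exact sequence
\[
0\to G_1\to G_0\to G\to0,
\]
where $G_0$ is a finite sum of sheaves as in (i), and $G_1$ satisfies the same hypothesis as $G$. The three complexes in the distinguished triangle
$E(G)\to E(G_0)\to E(G_1)\xrightarrow{+1}$ lie in degrees $\ge-1$. Hence $H^{-1}E(G)$ embeds in $H^{-1}E(G_0)=0$. This proves (1) for every $G$, and in particular for $G_1$.
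Then $H^0E(G)$ embeds in $H^0E(G_0)$, and (2) follows from (i).
\end{proof}

\begin{remark}
For $d=0$ more is known: $\rhom(G,Sol^t(\shm))$ is $\R$-constructible \cite{Mo,DK}. That result relies on the structure theory of irregular holonomic modules, which is not used here.
\end{remark}

\section{An example}

Let $m\ge2$ and let $\shm$ be the system
\[
(\partial_1^2-\partial_2)u=0,\qquad\partial_3u=\dots=\partial_mu=0 .
\]
Its characteristic variety is $\C^m\times\C\,dx_2$, so that $d=1$. The set $\Sigma_0$, which governs the hyperfunction solutions, is $\R^m\times\R\,dx_2$.

\begin{proposition}
For $\shf=\Ci$ and for $\shf=\Db$ one has
\[
SS_1(\rhom_{A_m}(\shm,\shf))=\R^m\times(\R\,dx_1\oplus\R\,dx_2).
\]
\end{proposition}

\begin{proof}
With the notations of the proof of Proposition~\ref{pr:hyper}, we have $\partial_iw=0$ for $i\ge3$. Hence $\Sigma$ is contained in the right-hand side.

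Conversely, let $\varphi=\theta_1x_1+\theta_2x_2$ with $\theta_1\neq0$. Let $u$ be equal to $x_2^{-1/2}\exp(-x_1^2/4x_2)$ for $x_2>0$ and to $0$ for $x_2\le0$.
This is a smooth solution on $\{\varphi<0\}$. It is unbounded near the origin along the half of the parabola $x_2=x_1^2$ on which $\theta_1x_1<0$.
Distribution solutions of the system are smooth, so $u$ does not extend as a solution to a neighborhood of the origin.
Hence $(0;d\varphi)$ belongs to the left-hand side, which is closed and invariant under translations.
\end{proof}

If $\partial_1^2-\partial_2$ is replaced with $\partial_1^2$, the characteristic variety is unchanged. The solution complex is then an inverse image from the $x_2$-axis, and its micro-support lies in $\Sigma_0$.
So the exceptional set does depend on the lower order terms.

\begin{remark}
For $2d\le m$, consider the Cauchy--Riemann system on $\C^d$ together with the de Rham system on $\R^{m-2d}$. Its characteristic variety has dimension $m+d$.
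Its solution complex is the inverse image of $\sho_{\C^d}$, for which $SS_1$ has dimension $m+2d$. Thus the bound in Theorem~\ref{th:real} exceeds the best possible one by at most one.
\end{remark}

\begin{thebibliography}{KSIW}\small

\bibitem[Be]{Be} I.~N.~Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. {\bf 6} (1972).

\bibitem[Bj]{Bj} J.-E.~Bj\"ork, \emph{Rings of differential operators}, North-Holland, 1979.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[DK]{DK} A.~D'Agnolo and M.~Kashiwara, \emph{Riemann--Hilbert correspondence for holonomic D-modules}, Publ. Math. IH\'ES {\bf 123} (2016).

\bibitem[DT]{DT} A.~D'Agnolo and F.~Tonin, \emph{Cauchy problem for hyperbolic $\shd$-modules with regular singularities}, Pacific J. Math. {\bf 184} (1998).

\bibitem[Ga]{Ga} L.~G{\aa}rding, \emph{Linear hyperbolic partial differential equations with constant coefficients}, Acta Math. {\bf 85} (1951).

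\bibitem[IS]{IS} Y.~Ito and R.~Sakamoto, \emph{Regularity criteria for ind-sheaves}, arXiv:2611.34231.

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{Regular holonomic $\shd$-modules and distributions on complex manifolds}, Adv. Stud. Pure Math. {\bf 8} (1987).

\bibitem[KMS1]{KMS1} M.~Kashiwara, T.~Monteiro Fernandes and P.~Schapira, \emph{Micro-support and Cauchy problem for temperate solutions of regular $\shd$-modules}, Port. Math. {\bf 58} (2001).

\bibitem[KMS2]{KMS2} M.~Kashiwara, T.~Monteiro Fernandes and P.~Schapira, \emph{Truncated microsupport and holomorphic solutions of $\shd$-modules}, Ann. Sci. \'Ecole Norm. Sup. {\bf 36} (2003).

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KS01]{KS01} M.~Kashiwara and P.~Schapira, \emph{Ind-sheaves}, Ast\'erisque {\bf 271} (2001).

\bibitem[KS03]{KS03} M.~Kashiwara and P.~Schapira, \emph{Microlocal study of ind-sheaves I: micro-support and regularity}, Ast\'erisque {\bf 284} (2003), arXiv:math/0108065.

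\bibitem[KSIW]{KSIW} M.~Kashiwara, P.~Schapira, F.~Ivorra and I.~Waschkies, \emph{Microlocalization of ind-sheaves}, in Studies in Lie theory, Progr. Math. {\bf 243} (2006), arXiv:math/0407371.

\bibitem[Ma1]{Ma1} A.~R.~Martins, \emph{Temperate holomorphic solutions and regularity of holonomic $\shd$-modules on curves}, arXiv:math/0602424.

\bibitem[Ma2]{Ma2} A.~R.~Martins, \emph{Functorial properties of the microsupport and regularity for ind-sheaves}, arXiv:math/0607674.

\bibitem[Mat]{Mat} T.~Matsuzawa, \emph{A calculus approach to hyperfunctions I}, Nagoya Math. J. {\bf 108} (1987); \emph{II}, Trans. Amer. Math. Soc. {\bf 313} (1989).

\bibitem[MP]{MP} E.~Mitidieri and S.~I.~Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. {\bf 234} (2001).

\bibitem[Mo]{Mo} G.~Morando, \emph{Constructibility of tempered solutions of holonomic $\shd$-modules}, arXiv:1311.6621.

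\bibitem[Na]{Na} M.~Nacinovich, \emph{Cauchy problem for overdetermined systems}, Ann. Mat. Pura Appl. {\bf 156} (1990).

\bibitem[Pa]{Pa} W.~Paw{\l}ucki, \emph{Le th\'eor\`eme de Puiseux pour une application sous-analytique}, Bull. Polish Acad. Sci. Math. {\bf 32} (1984).

\bibitem[Sa]{Sa} R.~Sakamoto, \emph{Strong regularity and microsupport estimates for multi-microlocalizations of subanalytic sheaves}, arXiv:2603.10820.

\end{thebibliography}

\end{document}
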